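\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\dd}{\mathrm{d}}
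\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Af}{A^{\mathrm{fast}}}
\newcommand{\As}{A^{\mathrm{slow}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{A direct proof of the large deviation principle\\ for Markovian slow-fast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraaij and Schlottke proved a pathwise large deviation principle for the slow component of a general weakly coupled slow-fast Markov process. Their argument rests on non-linear semigroups, a comparison principle for Hamilton-Jacobi-Bellman equations, and control theory. We give a short proof that needs none of these.

An exponential martingale yields a short-time identity for every subsequential rate function. Differentiating this identity shows that the rate function is at least the action. A doubling of variables along one path, with a logarithmic penalty, shows that it is at most the action. The convexity and boundary conditions that were previously required for the action-integral form are not used.

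\smallskip
\noindent\textbf{MSC2020:} primary 60F10; secondary 60J25, 60G44
\end{abstract}

%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%

\subsection{Large deviations for slow-fast systems}

In a slow-fast system, a process $X_n$ is driven by a process $Z_n$ that runs $r_n$ times faster and whose dynamics depend in turn on $X_n$. For large $r_n$, the slow process stays close to an averaged motion. It can leave this motion through its own noise, or because $Z_n$ distributes its time in an atypical way. We consider the regime in which both effects have an exponential cost of order $r_n$.

Large deviation principles in this regime were first proven for particular classes of processes; see \cite{Li96,Ve00,Pu16} for pairs of diffusions and \cite{BDG18} for diffusions in a fast jump environment. Kraaij and Schlottke \cite{KS20} obtained a theorem that does not depend on the type of either process, provided that the fast state space is compact. Their proof has four layers:
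\begin{itemize}
\item an abstract theorem \cite{FK06,Kr20} that derives large deviations from a comparison principle, by way of the convergence of non-linear resolvents and semigroups;
\item the comparison principle of \cite{KS21};
\item a transfer of viscosity sub- and supersolutions among six operators;
\item an existence theorem for viscosity solutions and the control theory of \cite[Chapter 8]{FK06}, which turn the rate function into an action integral. This layer requires a convex state space and a condition at its boundary.
\end{itemize}
Later work on related models \cite{DCK22,HKX24} follows the same route, and \cite{DCK24} gives a new treatment of the existence theorem. We know of no other proof of the general result. The aim of this note is to replace all four layers by one argument on path space.

\subsection{An illustrating computation}

We first describe the main step informally. Suppose that, along a subsequence, $X_n$ satisfies a large deviation principle with an unknown rate function $I$. Let $\cH$ and $\cL$ be the expected Hamiltonian and Lagrangian. The hard part is to bound $I(\gamma)$ from above by the action of $\gamma$. To this end, we measure the cheapest way of being near $\gamma(s)$ at a time near $s$:
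\[
W(s)=\min_{\omega,\,t}\Big\{I(\omega)+\Phi(\gamma(s),\omega(t))+\eps^{-1}(t-s)^2\Big\}.
\]
At a minimizer, put $x=\gamma(s)$, $y=\omega(t)$, $(p,-q)=\nabla\Phi(x,y)$ and $\theta=2(t-s)/\eps$. Varying $t$ and varying $s$ will give, respectively,
\[
\cH(y,q)\le\theta,\qquad W'(s)\le\cL(\gamma(s),\dot\gamma(s))+\cH(x,p)-\theta .
\]
So we need to know that $\cH(x,p)$ hardly exceeds $\theta$. Consider two examples on $\bR$ without a fast variable, and let $\Phi$ be a function of $x-y$, so that $p=q$.
\begin{itemize}
\item Let $\cH(x,p)=c(x)(e^p-1)$ with $c$ continuous and positive. Then $\cH(x,p)\le\theta c(x)/c(y)$. This is close to $\theta$ if $y$ is close to $x$, because the bound on $\theta$ does not depend on $\Phi$. That bound is the purpose of the second time variable.
\item Let $\cH(x,p)=b(x)p$ with $b$ Lipschitz. The error is now of order $|x-y||p|$. For $\Phi=\delta\log(1+k|x-y|^2)$ we have $|x-y||p|\le2\delta$ for every $k$, while $k\to\infty$ forces $y\to x$. This is the purpose of the logarithm.
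\end{itemize}
These two devices are enough for the general case.

\subsection{The contribution of this note}

Several of our ingredients come from earlier work. The plan of extracting a subsequential rate function and identifying it from the limit of an exponential martingale is due to Puhalskii \cite{Pu01}. He applied it to coupled diffusions in \cite{Pu16}, where the identification relies on elliptic regularity. The test functions in our martingale and the proof of exponential tightness are standard, and appear in \cite{FK06,KS20}. Lemma \ref{lem:transfer} is a pointwise version of the bootstrap argument of \cite{KS21}, which we prove in full. The function $W$ is modelled on the doubling of variables of Crandall and Lions \cite{CL83} and on the inf-convolutions of Barron and Jensen \cite{BJ90}, and its use is close in spirit to the extremal aiming of Krasovskii and Subbotin \cite{KrSu88}. Logarithmic penalties are familiar from the theory of rough flows \cite{CDL08}.

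What we add is the following.
\begin{enumerate}[(i)]
\item We double variables directly between the unknown rate function and a single path (Lemma \ref{lem:steering}). This gives the large deviation principle and the action integral in one step. No Hamilton-Jacobi equation has to be solved, and no path has to be regularized.
\item As a by-product, the action-integral form holds without convexity of the state space and without the boundary condition \cite[Assumption 3.16]{KS20}.
\end{enumerate}

Section \ref{sec:setting} fixes the setting and lists the textbook results that we use. Section \ref{sec:results} contains the theorems and their assumptions. In Section \ref{sec:strategy} we carry out the probabilistic part of the proof, and in Section \ref{sec:identification} we identify the rate function. Section \ref{sec:representations} derives its other representations. Appendix \ref{app:two} covers a variant of one assumption that is needed for the main example of \cite{KS20}.

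%%%%%%%%%%%%
\section{General setting}\label{sec:setting}
%%%%%%%%%%%%

\subsection{Preliminaries}

The fast state space $F$ is a compact metric space, and $\cP(F)$ carries the weak topology. The slow state space $E\subseteq\bR^d$ is locally compact and lies in the closure of its interior. Local compactness is no restriction, as it follows from \ref{V3} below. A function on $E$ or $E^2$ is $C^1$, or smooth, if it extends to such a function on an open neighbourhood. We write $C_c^\infty(E)$ for the smooth functions with compact support in $E$, and $\|\cdot\|$ for the supremum norm.

Let $D_E$ be the Skorokhod space of paths $[0,\infty)\to E$, and let $\AC$ be the set of locally absolutely continuous paths. Recall that convergence in $D_E$ to a continuous path is locally uniform convergence. Put
\[
\osc_{T,h}(\omega)=\sup\{|\omega(t)-\omega(s)| : s,t\le T,\ |t-s|\le h\}.
\]
All large deviation principles have speed $r_n\to\infty$. A rate function is \emph{good} if its sublevel sets are compact. Besides the contraction principle and the uniqueness of rate functions \cite[Chapter 4]{DZ98}, we use three standard facts.

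\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Relative compactness} (\cite[Sections 3.1 and 3.2]{Pu01}; see also \cite[Chapters 3 and 4]{FK06}). Let $X_n$ be random elements of $D_E$. Suppose that for all $T,a>0$ there is a compact $K\subseteq E$ with
\begin{equation}\label{eq:containment}
\limsup_n r_n^{-1}\log\PR[X_n(t)\notin K\text{ for some }t\le T]\le-a,
\end{equation}
and that for all $T,\rho>0$
\begin{equation}\label{eq:modulus}
\lim_{h\downarrow0}\limsup_n r_n^{-1}\log\PR[\osc_{T,h}(X_n)>\rho]=-\infty .
\end{equation}
Then every subsequence has a further subsequence that satisfies a large deviation principle on $D_E$, with a good rate function that is infinite on discontinuous paths.

\item\label{F2} \emph{Varadhan's lemma.} Let $X_n$ satisfy a large deviation principle with good rate function $I$. If $G$ is bounded, Borel, and continuous at every point of $\{I<\infty\}$, then
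\[
r_n^{-1}\log\bE\, e^{r_nG(X_n)}\to-\min(I-G).
\]
This is \cite[Lemmas 4.3.4 and 4.3.6]{DZ98}, applied to the semi-continuous envelopes of $G$.

\item\label{F3} \emph{Exponential martingales} \cite[Section 4.3]{EK86}. If $\xi$ solves the martingale problem for $A$, and $u\in\cD(A)$ has $\inf u>0$, then $u(\xi(t))\exp\{-\int_0^t(Au/u)(\xi(s))\,\dd s\}$ is a martingale.
\end{enumerate}

\subsection{The slow-fast system}

\begin{condition}\label{cond:system}
The spaces $E_n$ are Polish and the maps $\eta_n:E_n\to E$ are continuous. Every $x\in E$ is the limit of a sequence $\eta_n(y_n)$ with $y_n\in E_n$. The operators $A_n$ on $C_b(E_n\times F)$ have the form
\[
A_nu(y,z)=\As_{n,z}u(\cdot,z)(y)+r_n\,\Af_{n,y}u(y,\cdot)(z),
\]
where $\As_{n,z}$ and $\Af_{n,y}$ are Markov generators on $E_n$ and $F$. The operators $\Af_{n,y}$ have a common domain $\cD(\Af)\subseteq C(F)$ and map constants to $0$. The martingale problem for $A_n$ is well-posed on the Skorokhod space.
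\end{condition}

We write $(Y_n,Z_n)$ for a solution, $(\cF_t)$ for its right-continuous filtration, and $X_n=\eta_n(Y_n)$ for the slow process. The set of strictly positive elements of $\cD(\Af)$ is denoted by $\cD_+$.

%%%%%%%%%%%%
\section{Main results}\label{sec:results}
%%%%%%%%%%%%

\subsection{The large deviation principle and its rate function}

The assumptions, which follow in Section \ref{sec:assumptions}, provide a limiting slow Hamiltonian $V_{x,p}(z)$ and a limiting fast generator $\Af_x$. For $\pi\in\cP(F)$, set
\[
\Lambda(x,p,\pi)=\int V_{x,p}\,\dd\pi,\qquad
\cI(x,\pi)=-\inf_{g\in\cD_+}\int\frac{\Af_xg}{g}\,\dd\pi .
\]
The Hamiltonian and the Lagrangian are
\[
\cH(x,p)=\sup_{\pi\in\cP(F)}\{\Lambda(x,p,\pi)-\cI(x,\pi)\},\qquad
\cL(x,v)=\sup_{p\in\bR^d}\{\ip pv-\cH(x,p)\}.
\]

\begin{theorem}[Large deviations]\label{thm:LDP}
Let Condition \ref{cond:system} and Assumptions \ref{ass:convergence}--\ref{ass:I} hold. If $X_n(0)$ satisfies a large deviation principle on $E$ with good rate function $J_0$, then $X_n$ satisfies a large deviation principle on $D_E$ with good rate function
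\[
J(\gamma)=\begin{cases}
J_0(\gamma(0))+\int_0^\infty\cL(\gamma(s),\dot\gamma(s))\,\dd s&\text{if }\gamma\in\AC,\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{theorem}[Other representations]\label{thm:representations}
In the setting of Theorem \ref{thm:LDP}, the following hold.
\begin{enumerate}[(a)]
\item With $\cL_z(x,v)=\sup_p\{\ip pv-V_{x,p}(z)\}$, we have
\begin{equation}\label{eq:double}
\cL(x,v)=\inf_{\pi,\,w}\Big\{\int\cL_z(x,w(z))\,\pi(\dd z)+\cI(x,\pi)\Big\},
\end{equation}
where $\pi\in\cP(F)$, and $w:F\to\bR^d$ is $\pi$-integrable with $\int w\,\dd\pi=v$.
\item Let $f\in C_b(E)$, $\eta_n(y_n)\to x$ and $z_n\in F$. The limit
\[
\bfV(t)f(x)=\lim_n r_n^{-1}\log\bE_{y_n,z_n}e^{r_nf(X_n(t))}
\]
exists and depends only on $t$, $f$ and $x$. With $J_t(x'\,|\,x)=\sup_{f\in C_b(E)}\{f(x')-\bfV(t)f(x)\}$ for $t>0$, we have
\begin{equation}\label{eq:semigroup}
J(\gamma)=J_0(\gamma(0))+\sup_{0=t_0<\dots<t_k}\ \sum_{i=1}^kJ_{t_i-t_{i-1}}(\gamma(t_i)\,|\,\gamma(t_{i-1})),
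\end{equation}
where $k\ge1$ is arbitrary and the $t_i$ are continuity points of $\gamma$.
\end{enumerate}
\end{theorem}

Theorem 3.1 of \cite{KS20} is the large deviation principle with rate function \eqref{eq:semigroup}. Theorem 3.2 of \cite{KS20} consists of the action-integral form and \eqref{eq:double}, under the additional convexity and boundary assumption. Both are therefore contained in the results above.

\subsection{Assumptions}\label{sec:assumptions}

The first two assumptions connect the processes to $\cH$.

\begin{assumption}[Convergence of generators]\label{ass:convergence}
Let $f\in C_c^\infty(E)$ and $g\in\cD_+$. The function $(y,z)\mapsto e^{r_nf(\eta_n(y))}g(z)$ belongs to $\cD(A_n)$. The functions
\[
H_nf(y,z)=r_n^{-1}e^{-r_nf(\eta_n(y))}\big(\As_{n,z}e^{r_nf\circ\eta_n}\big)(y)
\]
are bounded uniformly in $n,y,z$, and for each compact $K\subseteq E$
\[
\sup_{y\in\eta_n^{-1}(K),\,z\in F}\big|H_nf(y,z)-V_{\eta_n(y),\nabla f(\eta_n(y))}(z)\big|\to0 .
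\]
If $\eta_n(y_n)\to x\in E$, then $\Af_{n,y_n}g\to\Af_xg$ uniformly on $F$.
\end{assumption}

\begin{assumption}[Approximate eigenfunctions]\label{ass:eigen}
For all $x\in E$, $p\in\bR^d$ and $\eps>0$ there is a $g\in\cD_+$ with
$\|V_{x,p}+\Af_xg/g-\cH(x,p)\|<\eps$.
\end{assumption}

The other two assumptions concern the regularity of $V$ and $\cI$.

\begin{assumption}[Slow Hamiltonian]\label{ass:V}\leavevmode
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} The map $(x,p)\mapsto V_{x,p}$ is continuous from $E\times\bR^d$ to $C(F)$.
\item\label{V2} $V_{x,p}(z)$ is convex in $p$, and $V_{x,0}=0$.
\item\label{V3} There are a non-negative $\Upsilon\in C^1(E)$ with compact sublevel sets and a constant $c_\Upsilon\ge0$ such that $V_{x,\nabla\Upsilon(x)}(z)\le c_\Upsilon$ for all $x,z$.
\item\label{V4} For each compact $K\subseteq E$ there are $c_0,c_1,c_2\ge0$ such that
$V_{x,p}(z)\le\max\{c_0,c_1V_{x,p}(z')+c_2\}$ for all $x\in K$, $p\in\bR^d$ and $z,z'\in F$.
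\item\label{V5} (Continuity estimate.) There is a non-negative $\Psi\in C^1(E^2)$, vanishing exactly on the diagonal, with the following property. Let $\alpha_j\to\infty$, let $x_j,y_j$ lie in a compact subset of $E$ and satisfy $\alpha_j\Psi(x_j,y_j)\to0$, and put $(p_j,-q_j)=\alpha_j\nabla\Psi(x_j,y_j)$. If $\pi_j\in\cP(F)$ are such that $\Lambda(y_j,q_j,\pi_j)$ is bounded above and $\Lambda(x_j,p_j,\pi_j)$ is bounded below, then
\[
\liminf_j\big[\Lambda(x_j,p_j,\pi_j)-\Lambda(y_j,q_j,\pi_j)\big]\le0 .
\]
\end{enumerate}
\end{assumption}

\begin{assumption}[Donsker-Varadhan functional]\label{ass:I}\leavevmode
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $\cI$ is lower semi-continuous on $E\times\cP(F)$.
\item\label{I2} For each $x\in E$, the function $\cI(x,\cdot)$ has a zero.
\item\label{I3} For each $x\in E$ there are a neighbourhood $U$ and $c_0,c_1,c_2\ge0$ such that
$\cI(y,\pi)\le\max\{c_0,c_1\cI(x,\pi)+c_2\}$ for all $y\in U$ and $\pi\in\cP(F)$.
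\item\label{I4} For each compact $K\subseteq E$ and $M\ge0$, the functions $\cI(\cdot,\pi)$ that are bounded by $M$ on $K$ are equicontinuous on $K$.
\end{enumerate}
\end{assumption}

\begin{remark}
These are Assumptions 3.4--3.6, 3.11 and 3.14 of \cite{KS20}, without the parts that we do not need. Two points of formulation deserve mention. First, the statement about $\cD(A_n)$ in Assumption \ref{ass:convergence} is used without comment in \cite[Section 4.3]{KS20}. Second, the error in the eigenvalue equation is printed in \cite{KS20} without the division by $g$. In that form, any small constant function would satisfy the assumption. The form above is the one used in \cite[Section 5.3]{KS20}.
\end{remark}

The choice $g=1$ shows that $\cI\ge0$. Together with \ref{I2}, this gives
\begin{equation}\label{eq:sandwich}
\min_zV_{x,p}(z)\le\cH(x,p)\le\max_zV_{x,p}(z).
\end{equation}
Thus $\cH$ is locally bounded, $\cH(x,0)=0$ and $\cL\ge0$. By \ref{V1}, \ref{I1} and the compactness of $\cP(F)$, the function $\cH$ is upper semi-continuous. Hence $\cL$ is lower semi-continuous, and $J$ is well defined.

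%%%%%%%%%%%%
\section{Strategy of the proof: limits of exponential martingales}\label{sec:strategy}
%%%%%%%%%%%%

\subsection{Outline of the proof}

From now on, the hypotheses of Theorem \ref{thm:LDP} are in force. We call $I:D_E\to[0,\infty]$ a \emph{limit rate function} if it is good, is infinite on discontinuous paths, and governs a large deviation principle for some subsequence of $(X_n)$.

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
By Proposition \ref{prop:tight} and \ref{F1}, every subsequence has a further subsequence that is governed by a limit rate function $I$. Propositions \ref{prop:lower} and \ref{prop:upper} show that $I\ge J$ and $I\le J$. So $J$ is good, and since the limit does not depend on the subsequence, the large deviation bounds hold along the whole sequence.
\end{proof}

The processes enter only through one family of martingales. For $f\in C_c^\infty(E)$ and $g\in\cD_+$, put $H_n^{f,g}(y,z)=H_nf(y,z)+\Af_{n,y}g(z)/g(z)$. By \ref{F3},
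\[
\cM_n(t)=g(Z_n(t))\exp\Big\{r_nf(X_n(t))-r_n\int_0^tH_n^{f,g}(Y_n(s),Z_n(s))\,\dd s\Big\}
\]
is a positive right-continuous martingale. For every bounded stopping time $\sigma\ge t$, we thus have
\begin{equation}\label{eq:stopping}
\bE\big[\cM_n(\sigma)/\cM_n(t)\,\big|\,\cF_t\big]=1 .
\end{equation}

\subsection{Exponential tightness}

\begin{proposition}\label{prop:tight}
The processes $X_n$ satisfy \eqref{eq:containment} and \eqref{eq:modulus}.
\end{proposition}

\begin{proof}
We use $g=1$ throughout. Fix $T,a>0$, and choose $c$ with $\{J_0\le a\}\subseteq\{\Upsilon<c\}$. Then $\limsup_nr_n^{-1}\log\PR[\Upsilon(X_n(0))\ge c]\le-a$.

Let $R>c$ and $K=\{\Upsilon\le R\}$. Take a smooth non-decreasing $\iota$ with $\iota(u)=u-R-1$ for $u\le R$ and $\iota(u)=0$ for $u\ge R+2$. The function $\iota\circ\Upsilon$ is $C^1$ and has compact support. By mollification, \ref{V1} and \ref{V3}, there is an $f\in C_c^\infty(E)$ with $\|f-\iota\circ\Upsilon\|\le1$ and $V_{x,\nabla f(x)}\le c_\Upsilon+1$ for $x\in K$. For large $n$, we get $H_nf\le c_\Upsilon+2$ on $\eta_n^{-1}(K)\times F$.

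Let $\tau$ be the exit time of $X_n$ from $K$. If $\tau\le T$ and $\Upsilon(X_n(0))<c$, then $f(X_n(\tau))-f(X_n(0))\ge R-c-2$. By \eqref{eq:stopping} with $t=0$ and $\sigma=\tau\wedge T$, this event has probability at most
$\exp\{-r_n[R-c-2-(c_\Upsilon+2)T]\}$. For large $R$, we obtain \eqref{eq:containment}.

Keep this $K$, fix $\rho,\lambda>0$, and put $\rho'=\rho/(2\sqrt d)$. Choose $2d$ functions $f\in C_c^\infty(E)$ that agree on $K$ with the functions $\pm\lambda x_i$, and let $C$ bound $|H_nf|$ for all of them. Suppose that $X_n$ stays in $K$ up to time $T$ and that $\osc_{T,h}(X_n)>\rho$. Then, for one of these $f$ and some $s\in\{0,h,2h,\dots\}\cap[0,T]$,
\[
\sup_{s\le u\le s+2h}f(X_n(u))-f(X_n(s))>\lambda\rho' .
\]
By Doob's inequality for $\cM_n(\cdot)/\cM_n(s)$, each such event has probability at most $e^{-r_n(\lambda\rho'-2Ch)}$. The number of events does not depend on $n$. The limit in \eqref{eq:modulus} is therefore at most $-\min\{a,\lambda\rho'\}$, where $a$ and $\lambda$ are arbitrary.
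\end{proof}

\subsection{A short-time identity}

Fix a limit rate function $I$, and let $n$ run through the corresponding subsequence. The sublevel sets of $I$ are compact for locally uniform convergence, and hence equicontinuous. Let $[\omega]_t$ be the set of paths that agree with $\omega$ on $[0,t]$, and set
\[
I_t(\omega)=\min_{\omega'\in[\omega]_t}I(\omega').
\]
This quantity is non-decreasing in $t$ and at most $I(\omega)$. The contraction principle gives
\begin{equation}\label{eq:initial}
I_0(\omega)=J_0(\omega(0)).
\end{equation}

\begin{proposition}\label{prop:identity}
Let $I(\omega)<\infty$, $t\ge0$, $x=\omega(t)$ and $f\in C_c^\infty(E)$. As $h\downarrow0$,
\begin{equation}\label{eq:identity}
\min_{\omega'\in[\omega]_t}\big\{I(\omega')-f(\omega'(t+h))\big\}=I_t(\omega)-f(x)-h\,\cH(x,\nabla f(x))+o(h).
\end{equation}
\end{proposition}

\begin{proof}
Put $p=\nabla f(x)$, fix $\eps>0$, and take $g$ from Assumption \ref{ass:eigen}. There is a $\rho>0$ such that, for all large $n$,
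\begin{equation}\label{eq:local}
\|H_n^{f,g}(y,\cdot)-\cH(x,p)\|\le\eps\qquad\text{whenever }|\eta_n(y)-x|\le2\rho .
\end{equation}
Indeed, otherwise the bound fails along a subsequence of points $y_n$ with $\eta_n(y_n)\to x$. By Condition \ref{cond:system}, we can complete it to a full sequence. Assumption \ref{ass:convergence} and \ref{V1} then give $H_n^{f,g}(y_n,\cdot)\to V_{x,p}+\Af_xg/g$ uniformly, which contradicts the choice of $g$.

Let $h\le1$ and $\tau=\inf\{u\ge t:|X_n(u)-x|>2\rho\}$. Define
\begin{gather*}
G_n=\frac1{r_n}\log\frac{\cM_n(\tau\wedge(t+h))}{\cM_n(t)},\qquad
\chi(\omega')=\rho\wedge\sup_{u\le t}|\omega'(u)-\omega(u)|,\\
G(\omega')=f(\omega'(t+h))-f(\omega'(t))-h\,\cH(x,p).
\end{gather*}
As $\chi(X_n)$ is $\cF_t$-measurable, \eqref{eq:stopping} gives for every $k>0$
\begin{equation}\label{eq:tilt}
\bE\,e^{r_n(G_n-k\chi(X_n))}=\bE\,e^{-r_nk\chi(X_n)} .
\end{equation}

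We now replace $G_n$ by $G(X_n)$. By \eqref{eq:local}, both are bounded in absolute value by a constant $B$ that does not depend on $h$ or $n$. On $\{\tau>t+h\}$ they differ by at most $\eps h+2\|\log g\|/r_n$. On $\{\tau\le t+h\}$, either $\chi(X_n)=\rho$ or $\osc_{t+1,h}(X_n)>\rho$. The contribution of this event to the left side of \eqref{eq:tilt}, with either $G_n$ or $G(X_n)$, is thus at most
\[
e^{r_nB}\big(e^{-r_nk\rho}+\PR[\osc_{t+1,h}(X_n)>\rho]\big).
\]
By \eqref{eq:modulus}, there are $h_0,k_0>0$ such that, for $h\le h_0$ and $k\ge k_0$, this is eventually smaller than $e^{-r_n(I(\omega)+1)}$.

Put $a_k=\min(I+k\chi)$ and $b_k=\min(I-G+k\chi)$. Both $G$ and $\chi$ are continuous at continuous paths, so \ref{F2} and \eqref{eq:tilt} yield
\[
a_k\ge\min\{b_k-\eps h,\ I(\omega)+1\},\qquad b_k\ge\min\{a_k-\eps h,\ I(\omega)+1\}.
\]
Since $a_k\le I(\omega)$, it follows that $|a_k-b_k|\le\eps h$. Now let $k\to\infty$. The functions $I$ and $I-G$ have compact sublevel sets, so $a_k$ and $b_k$ converge to their minima over $\{\chi=0\}=[\omega]_t$. Hence the error in \eqref{eq:identity} is at most $\eps h$ for $h\le h_0$.
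\end{proof}

We will use the identity in the following form. Part (a) bounds the cost of following $\omega$, and part (b) provides continuations for which this bound is sharp.

\begin{lemma}\label{lem:step}
Let $I(\omega)<\infty$, $t\ge0$, $x=\omega(t)$ and $p\in\bR^d$. The following hold as $h\downarrow0$.
\begin{enumerate}[(a)]
\item $I_{t+h}(\omega)\ge I_t(\omega)+\ip p{\omega(t+h)-x}-h\,\cH(x,p)+o(h)$.
\item There are paths $\omega_h\in[\omega]_t$ such that $\Delta_h=\omega_h(t+h)-x$ is $O(h)$ and
\[
I(\omega_h)=I_t(\omega)+\ip p{\Delta_h}-h\,\cH(x,p)+o(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_p\in C_c^\infty(E)$ be equal to $\ip p{\cdot-x}$ near $x$. For (a), take $f=f_p$ in \eqref{eq:identity}, and insert a minimizer of $I$ over $[\omega]_{t+h}\subseteq[\omega]_t$.

For (b), let $\omega_h$ attain the minimum in \eqref{eq:identity} for $f=f_p$. Then $I(\omega_h)\le I(\omega)+2\|f_p\|$, so $\Delta_h\to0$ by equicontinuity. This gives the formula for $I(\omega_h)$. Next, insert $\omega_h$ in \eqref{eq:identity} for $f=f_{p\pm e_i}$, where $e_i$ is a unit coordinate vector. We get
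\[
I(\omega_h)\ge I_t(\omega)+\ip{p\pm e_i}{\Delta_h}-O(h).
\]
Subtracting the formula for $I(\omega_h)$ shows that $|\ip{e_i}{\Delta_h}|=O(h)$.
\end{proof}

%%%%%%%%%%%%
\section{Identification of the rate function}\label{sec:identification}
%%%%%%%%%%%%

This section is deterministic. All we use about $I$ is that its sublevel sets are compact sets of continuous paths, together with \eqref{eq:initial} and Lemma \ref{lem:step}.

\subsection{The action is a lower bound}

\begin{proposition}\label{prop:lower}
We have $I\ge J$.
\end{proposition}

\begin{proof}
Let $I(\omega)<\infty$ and put $m(t)=I_t(\omega)$. We first show that $\omega\in\AC$. Fix $T,R>0$, and choose $C_R>\sup\{\cH(\omega(t),p):t\le T,\ |p|\le R\}$. For $|p|\le R$, consider
\[
\varphi(t)=m(t)-\ip p{\omega(t)}+C_Rt,\qquad t\in[0,T].
\]
By Lemma \ref{lem:step}(a), each $t<T$ satisfies $\varphi(t+h)>\varphi(t)$ for all small $h>0$. Also $\varphi(t-)\le\varphi(t)$, since $m$ is non-decreasing and $\omega$ is continuous. For $s<t$, the set $\{u\in[s,t]:\varphi(u)\ge\varphi(s)\}$ therefore contains its supremum, and this supremum is $t$. So $\varphi$ is non-decreasing. Optimizing over $p$ gives
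\[
R\,|\omega(t)-\omega(s)|\le m(t)-m(s)+C_R(t-s),\qquad 0\le s<t\le T .
\]
Over disjoint intervals of total length $\lambda$, the absolute increments of $\omega$ thus sum to at most $(I(\omega)+C_R\lambda)/R$. As $R$ and $T$ are arbitrary, $\omega\in\AC$.

At almost every $t$, both $m$ and $\omega$ are differentiable. At such $t$, Lemma \ref{lem:step}(a) gives $m'(t)\ge\ip p{\dot\omega(t)}-\cH(\omega(t),p)$ for all $p$, that is, $m'(t)\ge\cL(\omega(t),\dot\omega(t))$. By the monotonicity of $m$ and \eqref{eq:initial},
\[
I(\omega)\ge\sup_Tm(T)\ge m(0)+\int_0^\infty m'(t)\,\dd t\ge J(\omega).\qedhere
\]
\end{proof}

\subsection{A logarithmic penalty}

For the reverse inequality, we put the continuity estimate in a quantitative form.

\begin{definition}
We call $(x,p,y,q)$ \emph{$(M,\eps)$-compatible} if
\[
\Lambda(x,p,\pi)\le\Lambda(y,q,\pi)+\eps
\]
for every $\pi\in\cP(F)$ with $\Lambda(y,q,\pi)\le M$ and $\Lambda(x,p,\pi)\ge-M$.
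\end{definition}

\begin{lemma}\label{lem:penalty}
Let $K\subseteq E$ be compact and $M,\eps>0$. There are functions $\Phi_k:E^2\to[0,\infty)$, $k\ge1$, that vanish on the diagonal and are Lipschitz on $K^2$, such that the sets $\Sigma_k=\{(x,y)\in K^2:\Phi_k(x,y)\le M\}$ have the following properties.
\begin{enumerate}[(a)]
\item $\sup_{(x,y)\in\Sigma_k}|x-y|\to0$ as $k\to\infty$.
\item For all large $k$ and all $(x,y)\in\Sigma_k$, there are $p,q$ such that $(x,p,y,q)$ is $(M,\eps)$-compatible and
\begin{equation}\label{eq:taylor}
\Phi_k(x',y')\le\Phi_k(x,y)+\ip p{x'-x}-\ip q{y'-y}+o(|x'-x|+|y'-y|).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
There is a $\delta>0$ such that $(x,p,y,q)$ is $(M,\eps)$-compatible whenever
\[
x,y\in K,\qquad\alpha\ge1/\delta,\qquad\alpha\Psi(x,y)\le\delta,\qquad(p,-q)=\alpha\nabla\Psi(x,y).
\]
Otherwise, counterexamples for $\delta=1/j$ would form a sequence that violates \ref{V5}. Define
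\[
\Phi_k=\delta\log(1+k\Psi).
\]
This function is $C^1$, and $\nabla\Phi_k=\alpha\nabla\Psi$ with $\alpha=\delta k/(1+k\Psi)$. We have $\alpha\Psi\le\delta$ everywhere. On $\Sigma_k$ we have $1+k\Psi\le e^{M/\delta}$. So $\Psi\to0$ and $\alpha\to\infty$ uniformly on $\Sigma_k$, which gives (a) and (b), respectively.
\end{proof}

The next lemma passes from $\Lambda$ to $\cH$, following the bootstrap idea of \cite{KS21}.

\begin{lemma}\label{lem:transfer}
For each compact $K\subseteq E$ and $M_0>0$ there is an $M\ge M_0$ with the following property. For each $x\in K$ and $\eps\in(0,1)$ there is a neighbourhood $U$ of $x$ such that, if $y\in K$, $(x,p,y,q)$ is $(M,\eps)$-compatible, and $\cH(y,q)\le\theta$ with $|\theta|\le M_0$, then
\[
\cH(x,p)\le M+1,\qquad\text{and}\qquad\cH(x,p)\le\theta+2\eps\quad\text{if }y\in U .
\]
\end{lemma}

\begin{proof}
Take $M=\max\{M_0,c_0,c_1M_0+c_2\}$, with the constants of \ref{V4}. By \ref{I3}, the functions $\cI(\cdot,\pi)$ with $\cI(x,\pi)\le2M+1$ are uniformly bounded on a compact neighbourhood of $x$. By \ref{I4}, there is thus a neighbourhood $U$ of $x$ such that $\cI(y,\pi)\le\cI(x,\pi)+\eps$ for all these $\pi$ and all $y\in U$.

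Let $y,p,q,\theta$ be as in the statement. By \eqref{eq:sandwich} we have $\min_zV_{y,q}(z)\le M_0$, so \ref{V4} gives $V_{y,q}\le M$ on $F$. To bound $\cH(x,p)$, we only need to consider $\pi$ with $\Lambda(x,p,\pi)-\cI(x,\pi)>\theta$. For such $\pi$ we have $\Lambda(x,p,\pi)\ge-M$, and compatibility gives
\[
\Lambda(x,p,\pi)\le\Lambda(y,q,\pi)+\eps\le M+1 .
\]
This proves the first bound. It also shows that $\cI(x,\pi)\le2M+1$. Hence, if $y\in U$,
\[
\Lambda(x,p,\pi)-\cI(x,\pi)\le\Lambda(y,q,\pi)-\cI(y,\pi)+2\eps\le\theta+2\eps .\qedhere
\]
\end{proof}

\subsection{The action is an upper bound}

We come to the main step: a path that meets $\gamma$ can be continued so as to meet $\gamma$ again, at a cost no larger than the action of $\gamma$ in between.

\begin{lemma}\label{lem:steering}
Let $J(\gamma)<\infty$, $\ell(s)=\cL(\gamma(s),\dot\gamma(s))$ and $0\le a<b\le a+1$. Suppose that $I(\omega_0)<\infty$ and $\omega_0(a)=\gamma(a)$. Then there is an $\omega\in[\omega_0]_a$ with
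\[
\omega(b)=\gamma(b),\qquad I(\omega)\le c:=I(\omega_0)+\int_a^b\ell(s)\,\dd s .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: doubling of variables.} Put $C=c+1$. The set
\[
\mathcal K=\{\omega\in[\omega_0]_a:I(\omega)\le C\}\times[a,b+C]
\]
is compact. So there is a compact $K\subseteq E$ that contains $\gamma([a,b])$ and all points $\omega(t)$ with $(\omega,t)\in\mathcal K$. Fix $\eps\in(0,1/2)$ and put $M_0=2C/\eps$. Take $M$ from Lemma \ref{lem:transfer}, and then $\Phi_k$ from Lemma \ref{lem:penalty}. We only consider $k$ for which Lemma \ref{lem:penalty}(b) holds. For $s\in[a,b]$, define
\[
W_k(s)=C\wedge\inf_{\omega\in[\omega_0]_a,\ t\ge a}\Big\{I(\omega)+\Phi_k(\gamma(s),\omega(t))+\eps^{-1}(t-s)^2\Big\}.
\]
If the expression in braces is less than $C$, then $|t-s|\le C$, $(\omega,t)\in\mathcal K$ and $(\gamma(s),\omega(t))\in\Sigma_k$. Restricting the infimum to $\mathcal K$ therefore leaves $W_k$ unchanged, and the infimum is attained whenever $W_k(s)<C$. It also follows that
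\[
|W_k(s)-W_k(s')|\le C_k\big(|\gamma(s)-\gamma(s')|+|s-s'|\big)
\]
for some constant $C_k$, so $W_k$ is absolutely continuous. The pair $(\omega_0,a)$ shows that $W_k(a)\le I(\omega_0)$.

\smallskip
\emph{Step 2: the derivative of $W_k$.} Fix $s\in(a,b)$ at which $\gamma$ and all $W_k$ are differentiable. If $W_k(s)=C$, then $s$ is a maximum point and $W_k'(s)=0$. Otherwise, let $(\omega,t)$ be a minimizer, and put
\[
x=\gamma(s),\qquad y=\omega(t),\qquad\theta=2(t-s)/\eps .
\]
Then $|\theta|\le M_0$ and $(x,y)\in\Sigma_k$. Take $p,q$ from Lemma \ref{lem:penalty}(b).

First we vary $(\omega,t)$. Let $\omega_h\in[\omega]_t\subseteq[\omega_0]_a$ be the paths of Lemma \ref{lem:step}(b) for the momentum $q$. We compare the minimizer with $(\omega_h,t+h)$. Using $I_t(\omega)\le I(\omega)$, \eqref{eq:taylor} and $\Delta_h=O(h)$, we find
\[
0\le\big[\ip q{\Delta_h}-h\,\cH(y,q)\big]-\ip q{\Delta_h}+\theta h+o(h).
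\]
Hence $\cH(y,q)\le\theta$.

Next we keep $(\omega,t)$ fixed and increase $s$. By \eqref{eq:taylor} and the definition of $\cL$,
\[
W_k'(s)\le\ip p{\dot\gamma(s)}-\theta\le\ell(s)+\cH(x,p)-\theta .
\]
Now apply Lemma \ref{lem:transfer}. The point $x=\gamma(s)$ and its neighbourhood $U$ do not depend on $k$, so $y\in U$ for large $k$ by Lemma \ref{lem:penalty}(a). We conclude that, for almost every $s$,
\begin{equation}\label{eq:derivative}
\sup_kW_k'(s)\le\ell(s)+M+1+M_0,\qquad\limsup_kW_k'(s)\le\ell(s)+2\eps .
\end{equation}

\smallskip
\emph{Step 3: passing to the limit.} By \eqref{eq:derivative} and Fatou's lemma,
\[
\limsup_kW_k(b)\le I(\omega_0)+\int_a^b(\ell(s)+2\eps)\,\dd s\le c+2\eps<C .
\]
For large $k$, there is thus a minimizer for $W_k(b)$. Let $(\omega^\eps,t^\eps)\in\mathcal K$ be a limit point of these minimizers. By Lemma \ref{lem:penalty}(a) and the lower semi-continuity of $I$,
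\[
\omega^\eps(t^\eps)=\gamma(b),\qquad I(\omega^\eps)\le c+2\eps,\qquad(t^\eps-b)^2\le C\eps .
\]
The set $\mathcal K$ does not depend on $\eps$. Any limit point of $\omega^\eps$ as $\eps\downarrow0$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $I\le J$.
\end{proposition}

\begin{proof}
Let $J(\gamma)<\infty$. By \eqref{eq:initial}, there is a path $\omega_0$ with $\omega_0(0)=\gamma(0)$ and $I(\omega_0)=J_0(\gamma(0))$. Apply Lemma \ref{lem:steering} successively on the dyadic intervals of length $2^{-N}$ in $[0,N]$. This produces a path $\omega^N$ that agrees with $\gamma$ at all their endpoints and satisfies $I(\omega^N)\le J(\gamma)$. The set $\{I\le J(\gamma)\}$ is compact, so it contains a limit point of $(\omega^N)$. This limit point is continuous and agrees with $\gamma$ at all dyadic times. It therefore equals $\gamma$.
\end{proof}

This completes the proof of Theorem \ref{thm:LDP}.

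%%%%%%%%%%%%
\section{Other representations of the rate function}\label{sec:representations}
%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{thm:representations}(a)]
Fix $x$, and let $\widehat\cL(v)$ be the right side of \eqref{eq:double}. We show that $\widehat\cL$ is convex and lower semi-continuous, and that its Legendre transform is $\cH(x,\cdot)$. The Fenchel-Moreau theorem then gives $\widehat\cL=\cL(x,\cdot)$.

The function $\cL_z(x,w)$ is non-negative, lower semi-continuous in $(z,w)$ and convex in $w$. For every $R>0$, it satisfies
\begin{equation}\label{eq:superlinear}
\cL_z(x,w)\ge R|w|-\sup_{|p|\le R}\|V_{x,p}\| .
\end{equation}
For $\mu\in\cP(F\times\bR^d)$ with first marginal $\mu_F$, put
\[
Q(\mu)=\int\cL_z(x,w)\,\mu(\dd z,\dd w)+\cI(x,\mu_F).
\]
Then $\widehat\cL(v)=\inf\{Q(\mu):\int w\,\dd\mu=v\}$. Indeed, each pair in \eqref{eq:double} defines a measure $\pi(\dd z)\delta_{w(z)}(\dd w)$. Conversely, replacing $w$ by its conditional mean given $z$ does not increase $Q$, by Jensen's inequality.

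The functional $Q$ is convex and lower semi-continuous, since $\cI(x,\cdot)$ is a supremum of continuous linear functions. By \eqref{eq:superlinear}, $w$ is uniformly integrable on each sublevel set of $Q$. These sets are thus compact, and $\mu\mapsto\int w\,\dd\mu$ is continuous on them. It follows that $\widehat\cL$ is convex and has compact sublevel sets.

The Legendre transform of $\widehat\cL$ at $p$ is
\[
\sup_{\mu:\,Q(\mu)<\infty}\Big\{\int\big[\ip pw-\cL_z(x,w)\big]\,\dd\mu-\cI(x,\mu_F)\Big\}.
\]
The integrand is at most $V_{x,p}(z)$. Let $\Gamma$ be the set of $(z,w)$ where equality holds. It is closed by semi-continuity and bounded by \eqref{eq:superlinear}, so it is compact. It projects onto $F$, because the finite convex function $V_{x,\cdot}(z)$ has a subgradient at $p$. Every finitely supported $\pi$ is therefore the first marginal of a measure on $\Gamma$, and by the compactness of $\cP(\Gamma)$ so is every $\pi\in\cP(F)$. Hence the supremum equals $\cH(x,p)$.
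\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:representations}(b)]
Let $S_t(x,x')$ be the infimum of $\int_0^t\cL(\omega,\dot\omega)\,\dd s$ over absolutely continuous paths $\omega:[0,t]\to E$ from $x$ to $x'$. Apply Theorem \ref{thm:LDP} to the processes started at $(y_n,z_n)$. Their good rate function $J^x$ is the action on paths that start at $x$, and is infinite elsewhere. It has a zero, so a path of zero action starts from every point of $E$. Any path on $[0,t]$ can thus be continued at no cost. In particular,
\[
S_t(x,x')=\inf\{J^x(\omega):\omega(t)=x'\},
\]
and $S_t(x,\cdot)$ has compact sublevel sets.

By \ref{F2}, the limit $\bfV(t)f(x)$ exists and equals $\sup_{x'}\{f(x')-S_t(x,x')\}$. This gives $J_t(x'\,|\,x)\le S_t(x,x')$. Taking $f=-k(1\wedge|\cdot-x'|)$ and letting $k\to\infty$ gives equality.

By concatenating paths, we obtain
\[
J_0(\gamma(0))+\sum_{i=1}^kJ_{t_i-t_{i-1}}(\gamma(t_i)\,|\,\gamma(t_{i-1}))=\inf\{J(\omega):\omega(t_i)=\gamma(t_i),\ 0\le i\le k\}.
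\]
So the right side $c$ of \eqref{eq:semigroup} is at most $J(\gamma)$. Suppose that $c<\infty$. The sets $\{\omega:J(\omega)\le c,\ \omega(t)=\gamma(t)\}$, indexed by the continuity points $t$ of $\gamma$, are compact. By the last display and the goodness of $J$, they have the finite intersection property. A path in their intersection agrees with $\gamma$ on a dense set, and hence everywhere by right-continuity. Thus $J(\gamma)\le c$.
\end{proof}

\appendix
%%%%%%%%%%%%
\section{The continuity estimate with two penalization functions}\label{app:two}
%%%%%%%%%%%%

For the density-flux example, \cite[Appendix A]{KS20} allows the following condition in place of \ref{V5}.

\begin{enumerate}[label=(V5$'$)]
\item\label{V5p} There are non-negative $\Psi_1,\Psi_2\in C^1(E^2)$, whose sum vanishes exactly on the diagonal, with the following property. Let $\beta_j\to\infty$. For each $j$, let $\alpha_{ij}\to\infty$ and $(x_{ij},y_{ij})\to(x_j,y_j)$ as $i\to\infty$, with all points in one compact subset of $E$. Suppose that
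\[
\lim_i\alpha_{ij}\Psi_1(x_{ij},y_{ij})=0\quad\text{for all }j,\qquad\lim_j\beta_j\Psi_2(x_j,y_j)=0,
\]
and put $(p_{ij},-q_{ij})=(\alpha_{ij}\nabla\Psi_1+\beta_j\nabla\Psi_2)(x_{ij},y_{ij})$. If $\pi_{ij}\in\cP(F)$ are such that $\Lambda(y_{ij},q_{ij},\pi_{ij})$ is bounded above and $\Lambda(x_{ij},p_{ij},\pi_{ij})$ is bounded below, then
\[
\liminf_j\liminf_i\big[\Lambda(x_{ij},p_{ij},\pi_{ij})-\Lambda(y_{ij},q_{ij},\pi_{ij})\big]\le0 .
\]
\end{enumerate}

We used \ref{V5} only in Lemma \ref{lem:penalty}. The following proof therefore extends both theorems to this case.

\begin{proof}[Proof of Lemma \ref{lem:penalty} under \ref{V5p}]
There is a $\delta>0$, and for each $\beta\ge1/\delta$ a number $\kappa(\beta)>0$, such that $(x,p,y,q)$ is $(M,\eps)$-compatible whenever $x,y\in K$, $(p,-q)=(\alpha\nabla\Psi_1+\beta\nabla\Psi_2)(x,y)$ and
\[
\beta\Psi_2(x,y)\le\delta,\qquad\alpha\ge1/\kappa(\beta),\qquad\alpha\Psi_1(x,y)\le\kappa(\beta).
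\]
Otherwise, for each $\delta=1/j$ there would be a $\beta_j\ge j$ that admits a counterexample for every $\kappa=1/i$. After passing to convergent subsequences in $i$, these would violate \ref{V5p}.

Let $\kappa_k$ be the minimum of $1$ and the numbers $\kappa(\beta)$ with $\beta$ an integer in $[1/\delta,2^k]$. Put $N_k=k\kappa_k^{-2}e^{M/\kappa_k}$ and
\[
\Phi_k=\kappa_k\log(1+N_k\Psi_1)+\min_{j\in\{0,\dots,k\}}\big\{2^{k-j}\Psi_2+j\delta/2\big\}.
\]
This function is non-negative, vanishes on the diagonal and is Lipschitz on $K^2$.

Let $(x,y)\in\Sigma_k$, let $j$ attain the minimum there, and set $\alpha=\kappa_kN_k/(1+N_k\Psi_1)$ and $\beta=2^{k-j}$. Freezing $j$ shows that \eqref{eq:taylor} holds with $(p,-q)=\alpha\nabla\Psi_1+\beta\nabla\Psi_2$. Clearly $\alpha\Psi_1\le\kappa_k$. From $\Phi_k\le M$ we get $\alpha\ge k/\kappa_k$ and $j\le2M/\delta$. For large $k$, it follows that $\beta\ge1/\delta$ and $j<k$. Comparing the indices $j$ and $j+1$ then gives $\beta\Psi_2\le\delta$. This proves (b). Finally, $\Psi_1\le1/k$ and $\Psi_2\le\delta\,2^{2M/\delta-k}$ on $\Sigma_k$ for large $k$, which proves (a).
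\end{proof}

\end{document}
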